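\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,mathrsfs,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\Cs}{\mathscr{C}}
\newcommand{\Js}{\mathscr{J}}
\newcommand{\BS}{\mathscr{B}\Sigma}
\newcommand{\FO}{\mathsf{FO}}
\newcommand{\MOD}{\mathsf{MOD}}
\newcommand{\SU}{\mathsf{SU}}
\newcommand{\Kb}{\mathbf{K}}
\newcommand{\Lb}{\mathbf{L}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\alp}{\operatorname{alph}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\Pol}{\operatorname{Pol}}
\newcommand{\pad}{\operatorname{pad}}
\newcommand{\op}[1]{{\vdash_{#1}}}
\newcommand{\cp}[1]{{\dashv_{#1}}}
\newcommand{\pp}{\mathtt{pp}}
\newcommand{\qq}{\mathtt{qq}}
\newcommand{\rr}{\mathtt{rr}}
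\newcommand{\Left}{\mathsf{Left}}
\newcommand{\Right}{\mathsf{Right}}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1}}

\title[Modular predicates without successor]{Covering and separation with modular predicates and without successor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Place, Ramanathan and Weil proved that adding modular predicates preserves the decidability of covering for classes of languages that have first been enriched with the successor. They asked whether this remains true for an arbitrary positive variety. We show that it does not. First-order logic of quantifier depth $k$ has decidable covering, but with modular predicates its separation problem is undecidable for $k\ge3$, and so is its membership problem for $k\ge4$.

We also prove that the successor is not needed for the fragments that motivated the question. For two-variable logic, and for all levels $\Sigma_n(<)$ and $\BS_n(<)$ with $n\ge2$, covering with modular predicates reduces to covering without them. One modulus, computed from the input, serves for all these fragments. In particular, $\FO^2(<,\MOD)$, $\BS_2(<,\MOD)$ and $\Sigma_3(<,\MOD)$ have decidable covering.
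\end{abstract}

\maketitle

\section{Introduction}

\para{Context.}
The separation problem for a class of languages $\Cs$ asks whether two given regular languages can be told apart by a language of $\Cs$. It generalizes the membership problem, and is in turn generalized by the covering problem~\cite{PZ18}. Algorithms for these problems are hard to find, which makes it worthwhile to know which operations on classes preserve their existence.

This paper is about the operation $\Cs\mapsto\Cs\circ\MOD$. In logical terms, it adds predicates that test positions modulo an integer. For a fixed modulus this is harmless, since the residues can be written into the alphabet. The whole difficulty is that a separator may use any modulus.

\para{State of the art.}
Place, Ramanathan and Weil~\cite{PRW} proved that, for every positive variety $\Cs$, covering for $(\Cs\circ\SU)\circ\MOD$ reduces to covering for $\Cs\circ\SU$. Here $\Cs\circ\SU$ is the enrichment by suffix languages, which for the usual fragments amounts to adding the successor. In their conclusion they ask whether covering for $\Cs\circ\MOD$ reduces to covering for $\Cs$, for every positive variety $\Cs$. The intended applications are $\FO^2(<,\MOD)$, $\Sigma_n(<,\MOD)$ and $\BS_n(<,\MOD)$. For membership, Dartois and Paperman~\cite{DP} had raised the related \emph{delay question}: can a sufficient modulus be computed from the input? They answered it positively for several families of fragments.

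Without successor, the lowest levels have been handled by direct algorithms. Zetzsche~\cite{Zet} decided separation for $\BS_1(<,\MOD)$. Place and Zeitoun~\cite{PZ19b} decided covering for $\Sigma_1(<,\MOD)$, $\BS_1(<,\MOD)$ and $\Sigma_2(<,\MOD)$. Their later work~\cite{PZ26} reaches membership for $\BS_2(<,\MOD)$. Covering for two-variable logic with group predicates, of which modular predicates are an instance, is left as a question in~\cite{PZ23}. A recent preprint~\cite{DD} announces that all levels of the dot-depth hierarchy are decidable. We do not use it.

\para{Contribution.}
We settle both the general question of~\cite{PRW} and its intended applications.
\begin{enumerate}
\item The general transfer theorem is false (Theorem~\ref{thm:undec}). It fails for the variety $\FO_k(<)$ defined by the sentences of quantifier depth at most $k$, for every $k\ge3$. For $k\ge 4$, even membership becomes undecidable, so the delay question has a negative answer as well.
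\item The transfer theorem holds for $\FO^2(<)$, and for $\Sigma_n(<)$ and $\BS_n(<)$ for every $n\ge2$ (Theorem~\ref{thm:main}). As recalled above, the case $n=1$ is already decidable.
\end{enumerate}

The proof of the second result starts, like the block abstraction of~\cite{PRW}, by cutting a word into blocks and stretching each of them. The stretching is a variation on the classical stability index~\cite{BCST,Str}. Without successor, the innermost quantifiers cannot read a block, and one fixed stretching per block reveals too much. We give each block several stretchings, and distribute them along the word in a way that reveals nothing at any level of the hierarchy. The construction combines Ramsey's theorem with an induction on $\Js$-classes, in the tradition of Simon's factorization forests~\cite{Sim}.

\para{Plan of the paper.}
Section~\ref{sec:prelim} fixes the terminology. The two theorems and their consequences are stated in Section~\ref{sec:main}. Section~\ref{sec:rows} describes the stretchings. Section~\ref{sec:transfer} derives the transfer theorem from a lifting property, which is proved in Section~\ref{sec:lift}. Section~\ref{sec:undec} proves undecidability and can be read independently of Sections~\ref{sec:rows}--\ref{sec:lift}.

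\section{Preliminaries}\label{sec:prelim}

\subsection{Classes of languages and decision problems}

A \emph{positive variety} is a class of regular languages closed under finite unions, finite intersections, quotients and inverse morphisms. A \emph{variety} is also closed under complement.

Let $L_1$ be a language and $\Lb_2$ a finite family of languages. The pair $(L_1,\Lb_2)$ is \emph{$\Cs$-coverable} if there is a finite set $\Kb$ of languages of $\Cs$ whose union contains $L_1$, and each of which is disjoint from some member of $\Lb_2$. The \emph{covering problem} asks this for regular inputs. When $\Cs$ is closed under union, \emph{separation} is the case $\Lb_2=\{L_2\}$. \emph{Membership} asks whether a regular language belongs to $\Cs$.

A finite monoid is \emph{aperiodic} if it satisfies $x^\omega=x^{\omega+1}$ for some integer $\omega\ge1$. We use Green's relation $\Js$ and the following standard fact: in a finite aperiodic semigroup, $xyx\mathrel{\Js}x$ implies $xyx=x$. In particular, $xyx=x$ whenever $x$ lies in the minimal ideal.

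\subsection{Logic and modular predicates}\label{sec:logic}

For $w=a_0\cdots a_{n-1}\in A^*$ and $d\ge1$, let $\tau_d(w)$ be the word over $\Z_d\times A$ whose $i$-th letter is $(i\bmod d,a_i)$. We write $\alp(w)$ for the set of letters of $w$, and $\alp_d(w)=\alp(\tau_d(w))$. Let $M^d_i$ be the set of words of length congruent to $i$ modulo $d$. For a positive variety $\Cs$, the class $\Cs_d$ consists of the languages
\begin{equation}\label{eq:Cd}
\bigcup_{i<d}\bigl(\tau_d^{-1}(K_i)\cap M_i^d\bigr),\qquad K_i\in\Cs(\Z_d\times A).
\end{equation}
We have $\Cs_d\subseteq\Cs_{d'}$ when $d$ divides $d'$, and $\Cs\circ\MOD=\bigcup_d\Cs_d$.

The fragments we consider are $\Sigma_n$ (at most $n$ blocks of quantifiers, the first one existential), its Boolean closure $\BS_n$, the two-variable fragment $\FO^2$, and the fragment $\FO_k$ of quantifier depth at most $k$. Let $\mathscr F$ be one of them and $\Cs=\mathscr F(<)$. Then $\Cs$ is a positive variety, and $\Cs_d$ is the class $\mathscr F(<,\MOD_d)$ obtained by adding predicates for positions and length modulo $d$. Hence $\Cs\circ\MOD=\mathscr F(<,\MOD)$. See \cite[Section~4]{PRW} and~\cite{DP}.

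Let $\Pol(\Cs)$ consist of the finite unions of products $K_0a_1K_1\cdots a_rK_r$, where the $K_i$ are in $\Cs$ and the $a_i$ are letters. Let $\mathsf{AT}$ consist of the languages for which membership of $w$ depends only on $\alp(w)$. We use the following known results.
\begin{itemize}
\item $\Sigma_2(<)=\Pol(\mathsf{AT})$ and $\Sigma_{n+1}(<)=\Pol(\BS_n(<))$. These are due to Perrin and Pin and to Pin and Straubing; see~\cite{PZ19a}.
\item For each $d\ge1$, a language is in $\FO^2(<,\MOD_d)$ if and only if it and its complement are in $\Sigma_2(<,\MOD_d)$. This is proved in~\cite{TW} for $d=1$. In~\cite{PZ23} it is proved for the predicates given by any quotient-closed Boolean algebra of group languages, such as the one generated by the $M_i^d$.
\end{itemize}

\subsection{Patterns}

Let $\varphi$ be a morphism from a finitely generated free monoid onto a finite monoid. Each factorization $x=x_0a_1x_1\cdots a_rx_r$, with marked letters $a_i$, gives a \emph{pattern} $(\varphi(x_0),a_1,\dots,a_r,\varphi(x_r))$ of $x$, of length $r$. Let $\varphi^{[k]}(x)$ be the set of patterns of $x$ of length at most $k$. Then $\varphi^{[k]}$ is a morphism onto a finite monoid, and inclusion is an order $\le$ compatible with the product. The patterns of length $0$ show that $\varphi^{[k]}(x)\le\varphi^{[k]}(y)$ implies $\varphi(x)=\varphi(y)$.

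A \emph{witness set} of $x$ consists of the marked positions of one occurrence of each pattern in $\varphi^{[k]}(x)$. Its size is bounded independently of $x$. If factors that avoid a witness set are replaced by words with the same $\varphi$-images, all these occurrences survive, so $\varphi^{[k]}(x)$ can only increase.

The next lemma is a form of the inequality of Pin and Weil~\cite{PW}.

\begin{lemma}\label{lem:PW}
If the image of $\varphi$ is aperiodic, so is the image of $\varphi^{[k]}$, and there $q\le p$ implies $p^\omega qp^\omega=p^\omega$.
\end{lemma}

\begin{proof}
Let $p=\varphi^{[k]}(x)$ and $q=\varphi^{[k]}(y)$, and suppose that $\varphi(x)^n=\varphi(x)^{n+1}$. For $r\ge(k+1)n+k$, an occurrence of a pattern of length at most $k$ in $x^r$ leaves a factor $x^n$ unmarked. Replacing this factor by $x^{n+1}$ gives $p^r\le p^{r+1}$, so the powers of $p$ stabilize. Since $\varphi(x)=\varphi(y)$, we may also replace it by any $x^iyx^j$ with $i,j\ge n$. Hence $p^\omega\le p^\omega qp^\omega\le p^{2\omega+1}=p^\omega$.
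\end{proof}

\section{Main theorems}\label{sec:main}

\subsection{A transfer theorem without successor}

Let $\eta\colon A^*\to M$ be a morphism into a finite monoid. Choose $s\ge1$ such that $R^s=R^{2s}$ for every subset $R$ of $M$, and let
\[
P=s^{|M|+1},\qquad D=P\,(2P|A|+3).
\]

\begin{theorem}\label{thm:main}
Let $\Cs$ be $\FO^2(<)$, $\Sigma_n(<)$ or $\BS_n(<)$, with $n\ge2$. If $\eta$ recognizes $L_1$ and all members of $\Lb_2$, the following are equivalent:
\begin{enumerate}
\item $(L_1,\Lb_2)$ is $(\Cs\circ\MOD)$-coverable;
\item $(L_1,\Lb_2)$ is $\Cs_D$-coverable;
\item for each $i<D$, the pair $\bigl(\tau_D(L_1\cap M_i^D),\{\tau_D(L\cap M_i^D)\mid L\in\Lb_2\}\bigr)$ is $\Cs$-coverable.
\end{enumerate}
Thus covering (resp.\ separation) for $\Cs\circ\MOD$ reduces effectively to the same problem for $\Cs$.
\end{theorem}

The implication $(2)\Rightarrow(1)$ is trivial. For $(2)\Rightarrow(3)$, take the components $K_i$ in~\eqref{eq:Cd} of the members of a cover. For $(3)\Rightarrow(2)$, take the languages $\tau_D^{-1}(K)\cap M_i^D$ with $K$ in the $i$-th cover. Sections~\ref{sec:rows}--\ref{sec:lift} prove $(1)\Rightarrow(2)$.

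Covering is decidable for $\FO^2(<)$~\cite{PZ18}, $\BS_2(<)$~\cite{PZ21} and $\Sigma_3(<)$~\cite{Pla}.

\begin{corollary}
Covering and separation are decidable for $\FO^2(<,\MOD)$, $\BS_2(<,\MOD)$ and $\Sigma_3(<,\MOD)$.
\end{corollary}

Any covering or separation algorithm for a higher level transfers in the same way.

\subsection{Failure of the general transfer theorem}

Over a given alphabet, the variety $\FO_k(<)$ contains finitely many languages, and they can be computed. Its covering problem is therefore decidable. By~\cite{PRW}, so is that of $(\FO_k(<)\circ\SU)\circ\MOD$. The class $\FO_k(<)\circ\MOD$ lies between these two.

\begin{theorem}\label{thm:undec}
Separation for $\FO_k(<,\MOD)$ is undecidable for every $k\ge3$. Membership for $\FO_k(<,\MOD)$ is undecidable for every $k\ge4$.
\end{theorem}

\begin{corollary}
There is a variety $\Cs$ with decidable covering such that membership, separation and covering are all undecidable for $\Cs\circ\MOD$. Moreover, no algorithm computes the least quantifier depth needed to define a given language of $\FO(<,\MOD)$.
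\end{corollary}

Since membership in $\FO_4(<,\MOD_d)$ is decidable uniformly in $d$, no sufficient modulus can be computed for this fragment. This is the negative answer to the delay question.

\section{Rows and labels}\label{sec:rows}

We fix $\eta$, $s$, $P$ and $D$ as above, and a multiple $d$ of $D$. A \emph{row} is a word of length $D$. We use $\Gamma=A^D$ as an alphabet, and view $\Gamma^*$ as a submonoid of $A^*$. The \emph{content} of $u\in\Gamma^*$ is $\gamma_1(u)=\alp_D(u)$. The map $\gamma_1$ is a morphism into the subsets of $\Z_D\times A$ under union.

A \emph{label} of a row $r$ is a pair $\lambda=(r,w)$ with $w\in(A^d)^+$ and $\eta(w)=\eta(r)$. We write $\pi(\lambda)=r$, $\ev(\lambda)=w$ and $\alpha_1(\lambda)=\alp_d(w)$, and extend these three maps to morphisms.

\begin{proposition}\label{prop:labels}
There are a finite set of labels $\Lambda$, and an order-preserving map $\cl$ from subsets of $\Z_D\times A$ to subsets of $\Z_d\times A$, with the following properties.
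\begin{enumerate}[label=(\alph*)]
\item Every row $r$ has a label $\lambda\in\Lambda$ with $\alpha_1(\lambda)\subseteq\cl(\gamma_1(r))$.
\item For every $B$ and $c\in\cl(B)$ there is $b\in B$ such that each row $r$ with $b\in\gamma_1(r)\subseteq B$ has a label $\lambda\in\Lambda$ with $c\in\alpha_1(\lambda)\subseteq\cl(B)$.
\end{enumerate}
\end{proposition}

The part of a row that we stretch, and the period that we use, both depend on $B$. The following lemma lets us choose them monotonically.

\begin{lemma}\label{lem:stab}
Let $F_0(B)\supseteq\dots\supseteq F_{n+1}(B)$ be subsets of an $n$-element set, each order-preserving in $B$. There is an order-reversing map $B\mapsto z(B)\in\{0,\dots,n\}$ such that $F_{z(B)}(B)=F_{z(B)+1}(B)$.
\end{lemma}

\begin{proof}
Let $z(B)$ be the largest $z\le n+1$ for which there are sets $B_0\supseteq\dots\supseteq B_{z-1}\supseteq B$ with $F_i(B_i)\ne F_{i+1}(B_i)$ for all $i<z$. This map is order-reversing. The chain $F_0(B_0)\supsetneq F_1(B_0)\supseteq F_1(B_1)\supsetneq\cdots$ shows that $z(B)\le n$. If the equality failed, we could append $B$ to the sequence.
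\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:labels}]
First apply Lemma~\ref{lem:stab}, with $n=P|A|$, to
\[
F_z(B)=\{(i\bmod P,a)\mid (i,a)\in B,\ zP\le i<D-zP\}.
\]
This gives $z=z(B)$ and a set $B^\circ=F_z(B)=F_{z+1}(B)$, which is order-preserving in $B$.

For a divisor $p$ of $P$, let $B^\circ_p$ be the image of $B^\circ$ in $\Z_p\times A$. Call a word $w$ \emph{$p$-admissible} if $w\in(A^p)^+$ and $\alp_p(w)\subseteq B^\circ_p$. For $e\le|M|+1$, let $S_e(B)$ be the image under $\eta$ of the $s^e$-admissible words. Lemma~\ref{lem:stab} gives $e=e(B)$ with $S_e(B)=S_{e+1}(B)$. Put $p=p(B)=s^e$.

Let $R$ be the image of the $p$-admissible words of length $p$. Then $\bigcup_{n\ge1}R^n=S_e(B)=S_{e+1}(B)\subseteq R^s$. Hence $R^s\supseteq R^{s+1}\supseteq\dots\supseteq R^{2s}=R^s$, and $R^n=S_e(B)$ for all $n\ge s$. In other words:
\begin{equation}\label{eq:stretch}
\parbox{0.82\textwidth}{for every $n\ge s$, each $p$-admissible word has the same image under $\eta$ as some $p$-admissible word of length $np$.}
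\end{equation}

Define $\cl(B)$ as the union of the three sets
\begin{gather*}
\{(i,a)\mid (i,a)\in B,\ i<zP\},\qquad \{(i+d-D,a)\mid (i,a)\in B,\ i\ge D-zP\},\\
\{(i,a)\in\Z_d\times A\mid (i\bmod p,a)\in B^\circ_p\}.
\end{gather*}
Suppose that $B'\subseteq B$. Then $z(B')\ge z(B)$, and $p(B)$ divides $p(B')$. So the third set for $B'$ is contained in the third set for $B$. Each element of the first two sets for $B'$ lies in the corresponding set for $B$, or in the third one. Thus $\cl$ is order-preserving.

Let $r$ be a row with $\gamma_1(r)\subseteq B$. Write $r=xy_1yy_2x'$ with $|x|=|x'|=zP$ and $|y_1|=|y_2|=P$. The words $y_1$, $y$ and $y_2$ are $p$-admissible. By~\eqref{eq:stretch}, we can replace $y_1$ so as to shift $y$ by any prescribed multiple of $p$ modulo $d$. We can then replace $y_2$ so as to make the total length a multiple of $d$. The result is a label $\lambda$ of $r$ with $\alpha_1(\lambda)\subseteq\cl(B)$. Taking $B=\gamma_1(r)$ gives (a).

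For (b), if $c$ is in one of the first two sets, let $b$ be the element of $B$ it comes from. Otherwise write $c=(i,a)$. Since $B^\circ=F_{z+1}(B)$, there is $b=(i',a)\in B$ with $i'\equiv i\pmod p$ and $(z+1)P\le i'<D-(z+1)P$. In a row whose content contains $b$, position $i'$ lies in $y$, and we shift it to $i$ modulo $d$. Only finitely many labels are needed in all.
\end{proof}

For each row we fix a label as in (a), called its \emph{default label}. A \emph{lift} of $u\in\Gamma^*$ is a word $x\in\Lambda^*$ with $\pi(x)=u$. Note that $\eta(\ev(x))=\eta(u)$.

\section{Transfer theorem}\label{sec:transfer}

Given an integer $k$, define morphisms on $\Lambda^*$ by $\alpha_{j+1}=\alpha_j^{[k]}$. Given integers $k_1,k_2,\dots$, define morphisms on $\Gamma^*$ by $\gamma_{j+1}=\gamma_j^{[k_j]}$. All their images are aperiodic by Lemma~\ref{lem:PW}. For $x\in\Lambda^*$ we abbreviate $\gamma_j(\pi(x))$ to $\gamma_j(x)$. The main ingredient of the proof is the following proposition, established in Section~\ref{sec:lift}.

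\begin{proposition}\label{prop:lift}
For every $k$, there are integers $k_j$ and sets $X_j\subseteq\Lambda^*$ such that, for all $j\ge1$:
\begin{itemize}[leftmargin=3em]
\item[$(E_j)$] every word of $\Gamma^*$ has a lift in $X_j$;
\item[$(T_j)$] if $x\in X_j$, $v\in\Gamma^*$ and $\gamma_{j+1}(x)\le\gamma_{j+1}(v)$, then $v$ has a lift $y\in X_j$ with $\alpha_{j+1}(x)\le\alpha_{j+1}(y)$.
\end{itemize}
\end{proposition}

\subsection{Patterns and formulas}

For $n\ge2$, an \emph{$\alpha_n$-upset} is the preimage under $\alpha_n$ of an upward closed set. We define $\gamma_n$-upsets likewise.

\begin{lemma}\label{lem:logic}
Let $n\ge2$ and let $t\in A^*$ have length less than $D$.
\begin{enumerate}
\item If $K\in\Sigma_n(<,\MOD_d)$, then $\{x\in\Lambda^*\mid\ev(x)t\in K\}$ is an $\alpha_n$-upset for all large $k$.
\item If $H\subseteq\Gamma^*$ is a $\gamma_n$-upset, for any choice of the $k_j$, then $Ht\in\Sigma_n(<,\MOD_D)$.
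\end{enumerate}
\end{lemma}

\begin{proof}
(1) The map $\theta=\tau_d\circ\ev$ is a morphism. By~\eqref{eq:Cd} and closure under quotients, our set is $\theta^{-1}(K')$ for some $K'\in\Sigma_n(<)$. We show by induction on $n$ that every such set is an $\alpha_n$-upset for large $k$. We may assume that $K'=K_0a_1\cdots a_rK_r$, with the $K_i$ in $\mathsf{AT}$ if $n=2$, and in $\BS_{n-1}(<)$ otherwise. The $K_i$ have finitely many two-sided quotients. For large $k$, the preimages of these under $\theta$ are unions of $\alpha_{n-1}$-classes. Given $x\in\theta^{-1}(K')$, mark the at most $r$ letters of $x$ whose images contain the distinguished occurrences of $a_1,\dots,a_r$. Every word having the resulting pattern lies in $\theta^{-1}(K')$.

(2) We show by induction that each $\gamma_j$-class is defined, within $\Gamma^*$, by a $\BS_j$ sentence that uses only letters, order and positions modulo $D$. This is clear for $j=1$. To express that a pattern over $\gamma_j$ occurs, quantify existentially the positions of its marked rows. Check their letters and residues, and check with a universal quantifier that the positions of each row are consecutive. Then relativize the $\BS_j$ sentences to the gaps. The gaps start at multiples of $D$, so the modular predicates keep their meaning. This gives a $\Sigma_{j+1}$ sentence. Upsets are positive Boolean combinations of such sentences, and classes are Boolean combinations of them. The suffix $t$ is specified in the same way as a marked row, together with the length modulo $D$.
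\end{proof}

\subsection{Lifts for two-variable logic}

Let $\approx$ be the least equivalence on $\Lambda^*$ such that $\alpha_2(x)\le\alpha_2(y)$ implies $x\approx y$. It is a congruence of finite index. The next proof uses the familiar factorization of a word from both ends, as in~\cite{Alm}.

\begin{lemma}\label{lem:FO2}
One can choose a lift $F(u)$ of each $u\in\Gamma^*$ so that, for large $k_1$, all the sets $\{u\mid F(u)\approx x\}$ are $\gamma_2$-upsets.
\end{lemma}

\begin{proof}
Suppose that $x$ and $x'$ are each a product of $k+1$ words of $\alpha_1$-image $C$, and that $\alpha_1(y),\alpha_1(y')\subseteq C$. Then
\begin{equation}\label{eq:DA}
xyx'\approx xy'x'.
\end{equation}
Indeed, an occurrence of a pattern in $xyx'$ leaves one of the $k+1$ factors of $x'$ unmarked. Write $x'=x_1fx_2$ with $f$ this factor. Replacing $f$ by $fx_2xy'x_1f$ shows that $\alpha_2(xyx')\le\alpha_2(xyx'xy'x')$. Symmetrically, $\alpha_2(xy'x')\le\alpha_2(xyx'xy'x')$.

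We define $F(u)$ by induction on $B=\gamma_1(u)$, starting from $F(\varepsilon)=\varepsilon$. We maintain two properties: $\alpha_1(F(u))\subseteq\cl(B)$, and each set $\{u\mid\gamma_1(u)=B,\ F(u)\approx x\}$ is a finite union of marked products of $\gamma_1$-classes.

Let $c_1,\dots,c_\ell$ be a list of $\cl(B)$, repeated $k+1$ times. Let $b_i$ correspond to $c_i$ as in Proposition~\ref{prop:labels}(b). For $i=1,\dots,\ell$, remove from what remains of $u$ the shortest prefix $u_ir_i$ such that the content of the row $r_i$ contains $b_i$. Then do the same from the right, removing suffixes $r'_iu'_i$. Stop early if some step is impossible, and let $v$ be what remains at the end.

The words $u_i$ and $u'_i$ have content strictly included in $B$, and so does $v$ if we stopped early. Lift all these words by $F$. Give $r_i$ and $r'_i$ fixed labels as in (b), containing $c_i$. If we did not stop early, give $v$ its default labels.

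Now record the rows $r_i,r'_i$, the contents of all other pieces, and the $\approx$-classes of the lifts chosen by induction. This record determines the $\approx$-class of $F(u)$; when we did not stop early, this follows from~\eqref{eq:DA} with $C=\cl(B)$. There are finitely many records. The words with a given record form a marked product of $\gamma_1$-classes and of sets covered by the induction hypothesis.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Let $\Kb$ witness that $(L_1,\Lb_2)$ is $(\Cs\circ\MOD)$-coverable. Choose a multiple $d$ of $D$ with $\Kb\subseteq\Cs_d$. For $K\in\Kb$ and $|t|<D$, let $K^t=\{x\in\Lambda^*\mid\ev(x)t\in K\}$. By Lemma~\ref{lem:logic}(1), we can choose $k$ so that all the $K^t$ are $\alpha_n$-upsets if $\Cs=\Sigma_n(<)$, unions of $\alpha_n$-classes if $\Cs=\BS_n(<)$, and unions of $\approx$-classes if $\Cs=\FO^2(<)$.

For each $u\in\Gamma^*$ we define a lift $x_u$ and a set $H_u\ni u$, taken from a finite family, such that $H_ut\in\Cs_D$ for all $|t|<D$ and
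\begin{equation}\label{eq:goal}
\text{if $x_u\in K^t$, then every $v\in H_u$ has a lift in $K^t$.}
\end{equation}
\begin{itemize}
\item For $\Sigma_n(<)$, let $x_u$ be a lift in $X_{n-1}$, and let $H_u=\{v\mid\gamma_n(u)\le\gamma_n(v)\}$. Then \eqref{eq:goal} follows from $(T_{n-1})$.
\item For $\BS_n(<)$, let $H_u$ be the $\gamma_n$-class of $u$. Among the lifts in $X_{n-1}$ of words of $H_u$, pick one whose $\alpha_n$-image is maximal. By $(T_{n-1})$, every word of $H_u$ has a lift with exactly this image. Let $x_u$ be such a lift of $u$.
\item For $\FO^2(<)$, let $x_u=F(u)$ and $H_u=\{v\mid F(v)\approx F(u)\}$.
\end{itemize}
In the first two cases, $H_ut\in\Cs_D$ by Lemma~\ref{lem:logic}(2). In the third, the languages $H_ut$ form a finite partition of $A^*$ into languages of $\Sigma_2(<,\MOD_D)$. Their complements are then in that class too, so they belong to $\FO^2(<,\MOD_D)$.

The languages $H_ut$ with $ut\in L_1$ cover $L_1$. Consider one of them. The word $\ev(x_u)t$ has the same image under $\eta$ as $ut$. It therefore lies in $L_1$, and so in some $K\in\Kb$. Let $L\in\Lb_2$ be disjoint from $K$. By~\eqref{eq:goal}, each word of $H_ut$ has the same image under $\eta$ as a word of $K$. Since $\eta$ recognizes $L$, we get $H_ut\cap L=\emptyset$. Hence $(L_1,\Lb_2)$ is $\Cs_D$-coverable. \qed

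\section{Proof of Proposition~\ref{prop:lift}}\label{sec:lift}

The words of $X_j$ will contain many special factors, called guards. What lies between two suitable guards can be exchanged without affecting $\alpha_j$ and without leaving $X_j$. We use thresholds $N_1,N_2,\dots$, and choose the parameters in the order $N_1,k_1,N_2,k_2,\dots$. A quantity is \emph{bounded} if it has an upper bound that depends only on the parameters already chosen.

\subsection{Scaffolds}

We identify an interval of positions of a word of $\Lambda^*$ with the factor it carries. Its \emph{endpoints} are its first and last positions. The \emph{$i$-colour} of an interval $I$ is $(\gamma_i(I),\alpha_i(I))$. It determines the colours of smaller index.

The \emph{$i$-depth} $\delta_i(I)$ is the greatest length of a strict $\Js$-chain from the identity down to $\gamma_i(I)$. If $I'\subseteq I$, then $\delta_i(I')\le\delta_i(I)$, with equality if and only if $\gamma_i(I')\mathrel{\Js}\gamma_i(I)$. So equality for $i$ implies equality for all smaller indices. We call $I$ \emph{$i$-long} if it contains $N_i$ disjoint nonempty subintervals of $i$-depth $\delta_i(I)$.

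A $1$-colour $(g,a)$ is \emph{absorbing} if $a=\cl(g)$. For $i\ge2$, an $i$-colour $(g,a)$ is \emph{absorbing} if, for all $x\in X_{i-1}$,
\begin{equation}\label{eq:absorb}
g\,\gamma_i(x)\,g=g\quad\Longrightarrow\quad a\,\alpha_i(x)\,a=a .
\end{equation}

A \emph{scaffold of height $j$} on a word of $\Lambda^*$ consists of a family of nonempty intervals for each $i\le j$, called \emph{$i$-guards}, and of a set of \emph{pins} for each guard, subject to the following conditions.
\begin{enumerate}[label=(S\arabic*)]
\item Every $i$-guard has an absorbing $i$-colour. If $i\ge2$, it has a prefix and a suffix that are $(i-1)$-guards and have the same $(i-1)$-colour as itself.
\item If two distinct $i$-guards meet, then one is contained in the other and has strictly smaller $i$-depth.
\item Every $i$-long interval $I$ contains an endpoint of an $i$-guard of $i$-depth at least $\delta_i(I)$.
\item The pins of a guard are at most $d|A|+2$ of its positions, including its endpoints. A position that is not a pin of a $1$-guard carries a default label.
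\end{enumerate}
Let $X_j$ be the set of words that have a scaffold of height $j$. We regard such words as equipped with a scaffold. Clearly $X_{j+1}\subseteq X_j$. By (S1) and (S4), every $x\in X_1$ satisfies $\alpha_1(x)\subseteq\cl(\gamma_1(x))$. Hence, for every $i\ge1$, absorbing $i$-colours satisfy~\eqref{eq:absorb} for all $x\in X_i$.

Consider a scaffold of height $j$ and an interval $I$. A pin is \emph{foreign to $I$} if it lies in $I$ but its guard is not contained in $I$. We call $I$ \emph{clean} if there is no such pin. A $j$-guard $G\subseteq I$ is \emph{principal in $I$} if $\delta_j(G)=\delta_j(I)$. The principal guards of $I$ are pairwise disjoint by (S2).

\begin{lemma}\label{lem:basic}
The following hold for scaffolds of height $j$.
\begin{enumerate}
\item The number of pins foreign to an interval is bounded.
\item A clean interval, with the guards it contains, is a word of $X_j$.
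\item Let $GhG'$ be a subinterval of $I$ that contains no pin foreign to $I$, with $G$ and $G'$ principal in $I$. Then $G$, $h$, $G'$ and $GhG'$ are clean.
\item Let $x=x_0G_1x_1\cdots G_rx_r$ be a product of words of $X_j$. Suppose that each $G_\ell$ is a $j$-guard of its own scaffold and that $\delta_j(G_\ell)=\delta_j(x)$. Then $x\in X_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A guard that has a pin foreign to $I$ contains an endpoint of $I$. By (S2), the $i$-guards containing a given position have distinct $i$-depths.

(2) The guards required by (S3) and (S4) have a pin in the interval, so they are contained in it.

For the other two items, iterate (S1): for each $i\le j$, a $j$-guard has a prefix and a suffix that are $i$-guards of the same $i$-colour as itself.

(3) It suffices to show that an $i$-guard $K\subseteq I$ that meets a principal guard $G$ is contained in $G$. Suppose not. Then $K$ meets such a prefix or suffix $Q$ of $G$, and is not contained in $Q$. By (S2), $\delta_i(K)>\delta_i(Q)=\delta_i(G)=\delta_i(I)$, which contradicts $K\subseteq I$.

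(4) Take the union of the scaffolds. Only (S3) needs checking. An interval that is not contained in one factor contains an endpoint of some $G_\ell$. This position is also an endpoint of an $i$-guard of $i$-depth $\delta_i(x)$.
\end{proof}

\subsection{Substitutions}

A \emph{zone} is a clean interval $Z=GhG'$, where $h$ is nonempty and $G,G'$ are principal in $Z$ and have the same $j$-colour. We call $h$ its \emph{slot} and $G,G'$ its \emph{flanks}. By Lemma~\ref{lem:basic}(3), a guard that meets $Z$ is contained in $G$, $h$ or $G'$, or else contains $Z$ and has no pin in $Z$.

A \emph{substitution} replaces $h$, and the guards contained in $h$, by a word $y\in X_j$ and its guards, where $\gamma_j(y)=\gamma_j(h)$.

\begin{lemma}\label{lem:subst}
A zone has the same $j$-colour as its flanks, both before and after a substitution. The result of a substitution is a word with a scaffold of height $j$.
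\end{lemma}

\begin{proof}
Let $(g,a)$ be the colour of the flanks. We have $g\gamma_j(h)g\mathrel{\Js}g$, so $g\gamma_j(h)g=g$ by aperiodicity. Both $h$ and $y$ lie in $X_j$, and~\eqref{eq:absorb} gives the first claim.

It follows that all surviving guards keep their colours, and that (S1) and (S4) persist. An $i$-guard containing $Z$ strictly contains an $i$-guard that is a prefix of $G$ of $i$-depth $\delta_i(Z)$. It is therefore deeper than all the new $i$-guards, which gives (S2).

For (S3), let $I$ be an $i$-long interval of the new word. If $I$ is contained in $y$ or disjoint from $y$, the condition is inherited. Otherwise $I$ contains an endpoint of a flank, which is an endpoint of an $i$-guard of $i$-depth $\delta_i(Z)$. So we may assume that $\delta_i(I)>\delta_i(Z)$.

Consider an interval of $i$-depth greater than $\delta_i(Z)$ that ends inside $y$. It starts to the left of $Z$, so it has the form $xGy'$ with $y'$ a prefix of $y$. Since $\gamma_i(xGyG')=\gamma_i(xG)$, deleting $y'$ does not change its $i$-depth. The same holds for intervals that start inside $y$. Trim $I$ in this way, as well as the $N_i$ subintervals showing that it is $i$-long. The trimmed intervals have no endpoint in $y$, so they correspond to intervals of the old word with the same $\gamma_i$-images. By (S3) for the old word, the one corresponding to $I$ contains an endpoint of an $i$-guard of $i$-depth at least $\delta_i(I)$. This guard is too deep to be contained in $Z$. So the endpoint lies outside $Z$, and it survives in $I$.
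\end{proof}

\begin{lemma}\label{lem:slots}
In a scaffold of height $j$, every interval $I$ is covered, except for a bounded number of positions, by disjoint slots whose zones lie in $I$. These slots can be chosen so that the endpoints of all their flanks are uncovered.
\end{lemma}

\begin{proof}
We use induction on $\delta=\delta_j(I)$. The empty interval needs no argument. Discard the pins foreign to $I$, which leaves a bounded number of subintervals. In each of them, scan from left to right the principal guards of $I$ that it contains. Pair the first one with the last one of the same $j$-colour. If some positions lie between the two, they form a slot by Lemma~\ref{lem:basic}(3), and we select it. Resume the scan after the second guard. No colour is used twice in a scan, so the number of selected slots is bounded.

A principal guard that lies in no selected slot is a member of a pair or contains a foreign pin. So the number of these guards is bounded. Discard their endpoints and remove the selected slots. A bounded number of intervals remain, and none of them contains an endpoint of a $j$-guard of $j$-depth at least $\delta$.

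By (S3), those of depth $\delta$ are not $j$-long. In each of these, repeatedly cut off the shortest prefix of depth $\delta$ and discard its last position. This stops after fewer than $N_j$ steps. We are left with a bounded number of intervals of depth less than $\delta$, to which we apply the induction hypothesis.
\end{proof}

\begin{lemma}\label{lem:T}
If $(E_j)$ holds, then $(T_j)$ holds for a suitable $k_j$.
\end{lemma}

\begin{proof}
Let $x\in X_j$, and choose a witness set $W$ for $\alpha_{j+1}(x)$. Apply Lemma~\ref{lem:slots} to each maximal interval that avoids $W$. We obtain pairwise nonadjacent slots, whose zones avoid $W$. They cover all but a bounded number of positions of $x$. Let $k_j$ be this bound.

Marking the uncovered positions gives a pattern in $\gamma_{j+1}(x)$, and hence in $\gamma_{j+1}(v)$. Only the empty word has empty content. So $v$ is obtained from $\pi(x)$ by replacing each slot by a word with the same $\gamma_j$-image. By $(E_j)$, these words have lifts in $X_j$, which we substitute one after the other. No slot contains an endpoint of a flank, so the slots not yet treated remain slots. By Lemma~\ref{lem:subst}, the result is a lift $y\in X_j$ of $v$. Each step preserves the $\alpha_j$-image of a zone that avoids $W$. Hence $\alpha_{j+1}(x)\le\alpha_{j+1}(y)$.
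\end{proof}

\subsection{Existence of scaffolds}

The following lemma completes the proof of Proposition~\ref{prop:lift}, by induction on $j$.

\begin{lemma}\label{lem:E}
Let $j\ge0$, and if $j\ge1$ assume $(E_j)$ and $(T_j)$. Then $(E_{j+1})$ holds for a suitable $N_{j+1}$.
\end{lemma}

\begin{proof}
Write $\gamma$, $\alpha$, $\delta$ for $\gamma_{j+1}$, $\alpha_{j+1}$, $\delta_{j+1}$. Let $u\in\Gamma^*$. We start from the default lift of $u$ if $j=0$, and from a lift in $X_j$ otherwise. We add $(j+1)$-guards one at a time. Labels will change but $u$ will not, so depths never change.

Each new guard $H$ receives a bounded set of \emph{locked} positions inside $H$, which later steps avoid. It also contains at most $L$ disjoint subintervals of depth $\delta(H)$. The constant $L$ and the bound on the number of locks are given below, and do not depend on $N_{j+1}$.

\para{Finding room.}
Among the intervals that violate (S3) for $i=j+1$, choose $I$ of greatest depth. The guard we add will lie in $I$ and have depth $\delta(I)$. Adding a guard creates no violation, so all earlier $(j+1)$-guards have depth at least $\delta(I)$. None of them has an endpoint in $I$, so each contains $I$ or is disjoint from it. If $N_{j+1}>L$, those that contain $I$ are strictly deeper than $I$. Thus (S2) will be preserved and the new guard will differ from all earlier ones. In particular, the process terminates.

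The $(j+1)$-guards containing $I$ have distinct depths, so $I$ contains a bounded number of locks. If $j\ge1$, it also contains a bounded number of foreign pins of the scaffold of height $j$. Let $m$ bound the total, and put $N_{j+1}=(L+1)(m+1)$. Call a subinterval of $I$ \emph{full} if it has depth $\delta(I)$. Some subinterval of $I$ avoids these $m$ positions and contains $L$ disjoint full intervals. Let $I'$ be its shortest prefix that contains $L$ disjoint full intervals. Then $I'$ does not contain $L+1$ of them. All changes are made inside $I'$.

\para{The case $j=0$.}
Take $L=d|A|$ and let $B=\gamma_1(I)$. Full intervals have content $B$. Assign a different one to each $c\in\cl(B)$. By Proposition~\ref{prop:labels}(b), we can give one of its rows a label $\lambda$ with $c\in\alpha_1(\lambda)\subseteq\cl(B)$. Make $H=I'$ a $1$-guard, whose pins and locks are these positions and its endpoints. All other labels in $H$ are default labels, so $\alpha_1(H)=\cl(B)$. An earlier guard containing $H$ keeps its colour, because its pins are untouched and $\cl$ is order-preserving.

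\para{The case $j\ge1$: choosing flanks.}
From now on, zones and principal guards refer to the scaffold of height $j$. A \emph{relabelling} is a substitution that does not change the underlying word of $\Gamma^*$. Let $\omega\ge1$ be an exponent of aperiodicity for the image of $\alpha$. Take $L=4RN_j$, where $R$ is the Ramsey number specified below.

Split the $L$ full intervals into $4R$ consecutive groups of $N_j$. Each group spans a $j$-long interval of $j$-depth $\delta_j(I)$, which contains no pin foreign to $I$. By (S3), this interval contains an endpoint of a guard that is principal in $I$. Principal guards are disjoint, so this guard does not extend beyond the two neighbouring groups. The groups numbered $2,6,\dots,4R-2$ thus yield $R$ principal guards inside $I'$, separated by full intervals. They are clean by Lemma~\ref{lem:basic}(3).

View each of these guards as a word of $X_j$. Apply relabellings inside it until its $\alpha$-image is maximal among those reachable in this way. Then colour each pair $G,G'$ of these guards, with $G$ on the left and $h$ between them, by $(\gamma(G),\alpha(G),\gamma(h))$. We choose $R$ so that there is a monochromatic set of size $\omega+2$. Its first $\omega+1$ members span an interval
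\[
H=G_0h_1G_1\cdots h_\omega G_\omega,\qquad \gamma(G_\ell)=g,\quad\alpha(G_\ell)=a,\quad\gamma(h_\ell)=t,\quad tgt=t.
\]
Each $h_\ell$ is full, and it is a slot with flanks $G_{\ell-1}$ and $G_\ell$. Moreover, every word of $\gamma$-image $t$ has $j$-depth $\delta_j(I)=\delta_j(G_0)$.

\para{Filling the slots.}
Let $T=\{\alpha(x)\mid x\in X_j,\ \gamma(x)=t\}$. If $x,x'\in X_j$ have $\gamma$-image $t$, then so does $xG_0x'$, and this word lies in $X_j$ by Lemma~\ref{lem:basic}(4). Hence $aT$ is a semigroup. Choose $z_0\in T$ such that $az_0$ lies in its minimal ideal, and then a maximal element $z\ge z_0$ of $T$. Let $f=(az)^\omega$. By Lemma~\ref{lem:PW}, $f=f\,az_0\,f$. So $f$ lies in the minimal ideal, and
\begin{equation}\label{eq:min}
fqf=f\qquad\text{for all }q\in aT.
\end{equation}

By $(T_j)$ and the maximality of $z$, each $\pi(h_\ell)$ has a lift $x_\ell\in X_j$ with $\alpha(x_\ell)=z$. Substitute $x_\ell$ for $h_\ell$. The $(j+1)$-colour of $H$ is now $(gtg,fa)$.

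This colour is absorbing. Indeed, let $y\in X_j$ satisfy $gtg\,\gamma(y)\,gtg=gtg$. Multiplying by $t$ on both sides gives $tg\gamma(y)gt=t$. So $x_1G_0yG_0x_1$ has $\gamma$-image $t$, and it lies in $X_j$ by Lemma~\ref{lem:basic}(4). By~\eqref{eq:min},
\[
f=f\cdot az\,a\,\alpha(y)\,az\cdot f=fa\,\alpha(y)\,f .
\]
Hence $fa\,\alpha(y)\,fa=fa$. Finally, $H$ is a zone with flanks $G_0$ and $G_\omega$, so it has their $j$-colour. We make $H$ a $(j+1)$-guard, with its endpoints as pins. It satisfies (S1).

\para{Locking.}
In each of the $2\omega+1$ factors $G_\ell$ and $x_\ell$, lock the endpoints and a witness set for the $\alpha$-image. All later changes are relabellings whose zones avoid these locks. Such a zone is inside a given factor or disjoint from it. So $G_0$ and $G_\omega$ remain $j$-guards, and the $\alpha$-image of each factor cannot decrease. It cannot increase either, by the maximality of $\alpha(G_\ell)$ and of $z$. Thus $H$ satisfies (S1) until the end of the process, at which point we have a scaffold of height $j+1$.
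\end{proof}

\section{Undecidability}\label{sec:undec}

We prove Theorem~\ref{thm:undec} by reduction from the halting problem. Fix a deterministic Turing machine, started on a blank one-way tape. Its configuration at time $t$ is written as a word $w_t\in\Delta^{t+1}$, with the state attached to the scanned cell. Each letter of $w_{t+1}$ is determined by the letters of $w_t$ at distance at most $1$, when they exist. Extending this local rule arbitrarily, we associate with every $w\in\Delta^+$ a word $\mathrm{next}(w)$ of length $|w|+1$.

We construct languages $L_1$ and $L_2$ that are separable by $\FO_3(<,\MOD)$ if and only if the machine halts. A larger modulus will allow a sentence to follow the computation for longer.

\subsection{The languages}

The alphabet $A$ consists of two copies $\Delta_1,\Delta_2$ of $\Delta$, and the letters $\square$, $\mathtt p$, $\mathtt q$, $\mathtt r$, $\op1$, $\cp1$, $\op2$, $\cp2$. We consider two kinds of \emph{runs}, in which $n\ge1$, the letters $a_i\in\Delta_1$ spell the \emph{first track}, and the letters $b_i\in\Delta_2$ spell the \emph{second track}.
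\begin{itemize}
\item A \emph{copy run} is a word of $a_0b_0\cdots a_{n-1}b_{n-1}\square^*$ whose two tracks are equal.
\item A \emph{step run} is a word of $a_0b_0\cdots a_{n-1}b_{n-1}\square b_n\square^*$ whose first track $w$ contains no halting state, and whose second track is $\mathrm{next}(w)$.
\end{itemize}
Let $Y=\Delta_1\cup\Delta_2\cup\{\square,\op2,\mathtt p\}$ and $Y'=\Delta_1\cup\Delta_2\cup\{\square,\cp1,\mathtt q\}$. A \emph{step bridge} (resp.\ \emph{copy bridge}) is a word of
\[
\pp\;Y^*\;\op1\;(\Delta_2\cup\{\square\})^*\;\op2\;\rho\;\cp1\;(\Delta_1\cup\{\square\})^*\;\cp2\;Y'^*\;\qq,
\]
where $\rho$ is a step run (resp.\ copy run). An occurrence of $\pp$ or $\qq$ is called a \emph{flag}.

We need the following formulas, all of which may use modular predicates.

\begin{enumerate}[label=(F\arabic*)]
\item \emph{A given word occurs at $x$} has depth $2$. Indeed, for $0<i<e$, position $x+i$ is the first position after $x$ that is congruent to $x+i$ modulo $e$.

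\item \emph{A step bridge starts at $x$} has depth $3$. Let $z>x$. Formulas of depth $2$ test whether the factor strictly between $x$ and $z$ contains $\op1$, the scattered subword $\op1\op2$, $\cp1$, or $\cp2$. Up to the first $\cp2$, these tests tell us in which part of the bridge $z$ should lie. For every such $z$, we require a letter that may continue or close that part. The words $\op2\rho\cp1$ are characterized by their factors of bounded length, which we check at $z$ by (F1). Finally, we require $\pp$ at $x$, and $\qq$ at some $z$ that is separated from the first $\cp2$ after $x$ by letters of $Y'$ only. Symmetrically, \emph{a copy bridge ends at $x$} has depth $3$.

\item Let $w=a_0\cdots a_{n-1}$ and $e=2n+2$. Given $x$, consider the positions $y>x$ with a letter in $\Delta_1$ such that $\op1$ occurs between $x$ and $y$ but $\cp1$ does not. The sentence $\Left_w$ says that for some $x$ at which $\pp$ starts, and some $i$, the pairs (residue modulo $e$, letter) of these positions form exactly the set $\{(i+2\ell\bmod e,\,a_\ell)\mid\ell<n\}$. It has depth $3$.

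If a bridge starts at $x$, these positions are those of its first track. The prescribed set omits exactly one residue of the parity of $i$, and this determines the first residue and the length of the track. So $x$ is a witness for $\Left_w$ if and only if the first track is $w$.

The sentence $\Right_w$ is defined in the same way, from a position $x$ at which $\qq$ ends. It uses the positions $y<x$ with a letter in $\Delta_2$ such that $\cp2$ occurs between $y$ and $x$ but $\op2$ does not. On a bridge, it reads the second track.
\end{enumerate}

The languages $L_1$ and $L_2$ consist of the words that satisfy $\Left_{w_0}$ and the following conditions.
\begin{itemize}
\item For $L_1$: no flag has $\rr$ anywhere to its left, and every occurrence of $\pp$ starts a step bridge.
\item For $L_2$: every flag has $\rr$ somewhere to its left, and every occurrence of $\qq$ ends a copy bridge.
\end{itemize}
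They are disjoint and effectively regular. The conditions on $\rr$ are only needed for membership.

\begin{lemma}\label{lem:halt}
If the machine halts, then a sentence $\sigma$ of $\FO_3(<,\MOD)$ separates $L_1$ from $L_2$.
\end{lemma}

\begin{proof}
Let $T$ be the halting time, and let
\[
\sigma=\Left_{w_0}\wedge\bigwedge_{t<T}\bigl(\Left_{w_t}\to\Right_{w_{t+1}}\bigr)\wedge\neg\Left_{w_T}.
\]
Every word of $L_1$ satisfies $\sigma$. Every word of $L_2$ satisfies $\Right_w\to\Left_w$ for all $w$, and so falsifies $\sigma$.
\end{proof}

\subsection{Machines that do not halt}

Write $u\equiv_kv$ if $u$ and $v$ satisfy the same sentences of $\FO_k(<)$. We recall the standard properties of this congruence (see~\cite{Str}). It satisfies $x^n\equiv_kx^{n+1}$ for $n\ge2^k$. The $\equiv_1$-class of a word is given by its set of letters. The $\equiv_{k+1}$-class of $u$ is given by the set of triples $([u_1]_{\equiv_k},a,[u_2]_{\equiv_k})$ with $u=u_1au_2$ and $a$ a letter. Comparing these triples for $k=1$ gives the following fact.

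\begin{fact}\label{fct:two}
If $\alp(y)=\alp(y')\subseteq\alp(x)\cap\alp(z)$, then $xyz\equiv_2xy'z$.
\end{fact}

\begin{lemma}\label{lem:nohalt}
If the machine does not halt, then for every $d\ge2$ there are $u\in L_1$ and $v\in L_2$, of lengths divisible by $d$, with $\tau_d(u)\equiv_3\tau_d(v)$.
\end{lemma}

\begin{proof}
All the words named below have length divisible by $d$, so $\tau_d$ respects their products. Equivalences refer to their images under $\tau_d$.

Let $\pad(x)=x\square^i$, with $i\ge1$ least such that the length is divisible by $d$. For $\square\in X\subseteq A$, let $S_X=\prod_{a\in X}(a\square^d)^d$. Then $\alp_d(S_X)=\Z_d\times X$, and $S_X$ contains none of $\pp$, $\qq$, $\rr$. Let $E=S_A^3$. By Fact~\ref{fct:two}, $ExE\equiv_2E$ for all $x\in(A^d)^*$. For a run $\rho$, let
\[
C(\rho)=S_Y\,\pad(\op1)\,S_{\Delta_2\cup\{\square\}}\,\pad(\op2\rho)\,\pad(\cp1)\,S_{\Delta_1\cup\{\square\}}\,\pad(\cp2)\,S_{Y'}.
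\]
A \emph{block} is a word $B(f,\rho,f')=P_f\,C(\rho)\,Q_{f'}$, where $f,f'\in\{0,1\}$ and
\[
P_0=ES_YS_Y,\quad P_1=ES_Y\pad(\pp)S_Y,\quad Q_0=S_{Y'}S_{Y'}E,\quad Q_1=S_{Y'}\pad(\qq)S_{Y'}E.
\]
The \emph{trace} of a track $a_0\cdots a_{n-1}$ is the set $\{(2\ell\bmod d,\,a_\ell)\mid\ell<n\}$.

By Fact~\ref{fct:two}, $P_0\equiv_2P_1$ and $Q_0\equiv_2Q_1$. Consider the factor of $C(\rho)$ strictly between the displayed occurrences of $\op1$ and $\cp1$. Its set of tagged letters depends only on the trace of the first track, and is contained in $\alp_d(S_Y)$ and in $\alp_d(E)$. By Fact~\ref{fct:two} again, the $\equiv_2$-class of $C(\rho)Q_{f'}$ depends only on that trace. Symmetrically, the $\equiv_2$-class of $P_fC(\rho)$ depends only on the trace of the second track.

There are finitely many traces, so we can pick $1\le i<j$ such that $w_i$ and $w_j$ have the same trace. Let $\rho_t$ be a step run with tracks $w_t,w_{t+1}$, and let $\kappa_t$ be a copy run with tracks $w_t,w_t$. Put
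\begin{align*}
J&=\prod_{0\le t<j}B(0,\rho_t,0)\,B(0,\kappa_t,0), &
u&=E\,J\,\Bigl(\prod_{0\le t<j}B(1,\rho_t,1)\Bigr)\,R\,E,\\
R&=E\pad(\rr)E, &
v&=E\,J\,R\,B(1,\kappa_0,0)\Bigl(\prod_{1\le t<j}B(1,\kappa_t,1)\Bigr)E.
\end{align*}
Then $u\in L_1$ and $v\in L_2$.

We compare the triples of $u$ and $v$. Since $ExE\equiv_2E$, the initial $E$, the final $E$ and the factor $R$ contribute the same triples in both words. For the same reason, the triples contributed by a block $B$ can be computed in $EBE$. They fall into three sets:
\begin{itemize}
\item those from $C(\rho)$ depend only on $\rho$;
\item those from $P_f$ depend only on $f$ and on the trace of the first track;
\item those from $Q_{f'}$ depend only on $f'$ and on the trace of the second track.
\end{itemize}
All triples from the factors $C(\rho)$, $P_0$ and $Q_0$ are therefore contributed by $J$, which occurs in both words. In both words, $P_1$ occurs with first tracks $w_0,\dots,w_{j-1}$. Finally, $Q_1$ occurs with second tracks $w_1,\dots,w_j$ in $u$, and $w_1,\dots,w_{j-1}$ in $v$. These two lists have the same set of traces. Hence $u$ and $v$ have the same triples.
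\end{proof}

A sentence uses finitely many moduli, and we may take for $d$ a common multiple of them. Lemmas~\ref{lem:halt} and~\ref{lem:nohalt} thus prove that separation is undecidable for $\FO_3(<,\MOD)$.

\subsection{Larger depths and membership}

Let $L_1^3=L_1$ and $L_2^3=L_2$. For $k\ge4$, take a new letter $\#_k$, called a \emph{separator}, and consider the words
\[
x_1\#_kx_2\#_k\cdots\#_kx_n,\qquad n\ge1,\quad x_1,\dots,x_n\in L_1^{k-1}\cup L_2^{k-1}.
\]
Such a word is put in $L_2^k$ if two consecutive $x_i$ lie in $L_2^{k-1}$, and in $L_1^k$ otherwise. These languages are effectively regular and lie in $\FO(<,\MOD)$. The following lemma finishes the proof of Theorem~\ref{thm:undec}.

\begin{lemma}
Let $k\ge4$. If the machine halts, then $L_2^k\in\FO_k(<,\MOD)$. Otherwise, no language of $\FO_k(<,\MOD)$ separates $L_2^k$ from $L_1^k$.
\end{lemma}

\begin{proof}
Suppose that the machine halts. For $3\le i\le k$, the \emph{$i$-units} of a word are the factors obtained by cutting it at all separators of index greater than $i$. A word is in $L_1^k\cup L_2^k$ if and only if each of its $3$-units is in $L_1\cup L_2$. This means that each $3$-unit satisfies the following conditions:
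\begin{itemize}
\item it is nonempty and satisfies $\Left_{w_0}$;
\item it has no occurrence of $\rr$ between two flags;
\item each $\pp$ with no $\rr$ to its left starts a step bridge;
\item each $\qq$ with some $\rr$ to its left ends a copy bridge.
\end{itemize}
The absence of empty units has depth at most $3$. Each of the other conditions can be expressed by a universal quantifier on a position $x$, followed by a formula of depth $3$ about the unit of $x$. Restricting (F1)--(F3) to a unit costs no depth. Indeed, their innermost variables range between two positions already chosen, and for every other variable a quantifier is left to check that no separator intervenes. These formulas are also unaffected by a shift of all residues. Hence $L_1^k\cup L_2^k$ is defined at depth $4$.

On this language, let $\psi_4(x)$ say the following:
\begin{itemize}
\item a flag starts at $x$, and $\rr$ occurs to its left in the same $3$-unit;
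\item this $3$-unit is followed by $\#_4$;
\item the next $3$-unit falsifies the sentence $\sigma$ of Lemma~\ref{lem:halt}.
\end{itemize}
Saying that exactly one separator lies between $x$ and another position takes depth $2$, so $\psi_4$ has depth $3$. A $4$-unit lies in $L_2^4$ if and only if one of its positions satisfies $\psi_4$.

Inductively, let $\psi_{i+1}(x)$ say that $\psi_i$ holds at $x$ and at some position of the next $i$-unit within the same $(i+1)$-unit. This formula has depth $i$. So $\exists x\,\psi_k(x)$ has depth $k$, and it defines $L_2^k$ within $L_1^k\cup L_2^k$.

Now suppose that the machine does not halt, and fix $d\ge2$. We construct $u_k\in L_1^k$ and $v_k\in L_2^k$, of lengths congruent to $-1$ modulo $d$, with $\tau_d(u_k)\equiv_k\tau_d(v_k)$. For $k=3$, append $\square^{d-1}$ to the words of Lemma~\ref{lem:nohalt}. For $k\ge4$, put $x=u_{k-1}\#_k$, $y=v_{k-1}\#_k$, $N=2^k$, and
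\[
u_k=x^Ny\,x^Nu_{k-1},\qquad v_k=x^Ny\,y\,x^Nu_{k-1}.
\]
After tagging, $x\equiv_{k-1}y$. Consider a position in $x^Nyx^N$ or $x^Nyyx^N$. Its triple depends only on its place in its factor $x$ or $y$, and on the numbers of factors on either side, counted up to $2^{k-1}$. The same data occur in both words, so they are $\equiv_k$-equivalent after tagging. The same then holds for $u_k$ and $v_k$.
\end{proof}

\section{Conclusion}

The successor hypothesis in the theorem of~\cite{PRW} cannot be removed for arbitrary varieties, not even for those defined by fragments of first-order logic. It can be removed for two-variable logic and for the quantifier alternation hierarchy from level two on. The two results are compatible because the transfer preserves the number of quantifier blocks while making the blocks longer.

We leave open whether separation is decidable for $\FO_2(<,\MOD)$ (quantifier depth two), and whether membership is decidable for $\FO_3(<,\MOD)$. We have also made no attempt to optimize the modulus $D$.

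\begin{thebibliography}{BCST92}

\bibitem[Alm96]{Alm} J.~Almeida. A syntactical proof of locality of DA. \emph{Int. J. Algebra Comput.} 6:165--177, 1996.

\bibitem[BCST92]{BCST} D.~A.~Mix Barrington, K.~Compton, H.~Straubing and D.~Th\'erien. Regular languages in $\mathrm{NC}^1$. \emph{J. Comput. Syst. Sci.} 44(3):478--499, 1992.

\bibitem[DD26]{DD} Every level of the dot-depth hierarchy is decidable. Preprint, arXiv:2612.46894.

\bibitem[DP14]{DP} L.~Dartois and C.~Paperman. Adding modular predicates to first-order fragments. arXiv:1401.6576.

\bibitem[Pla18]{Pla} T.~Place. Separating regular languages with two quantifier alternations. \emph{Log. Methods Comput. Sci.} 14(4), 2018.

\bibitem[PRW19]{PRW} T.~Place, V.~Ramanathan and P.~Weil. Covering and separation for logical fragments with modular predicates. \emph{Log. Methods Comput. Sci.} 15(2):11, 2019.

\bibitem[PW97]{PW} J.-\'E.~Pin and P.~Weil. Polynomial closure and unambiguous product. \emph{Theory Comput. Syst.} 30(4):383--422, 1997.

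\bibitem[PZ18]{PZ18} T.~Place and M.~Zeitoun. The covering problem. \emph{Log. Methods Comput. Sci.} 14(3), 2018.

\bibitem[PZ19a]{PZ19a} T.~Place and M.~Zeitoun. Generic results for concatenation hierarchies. \emph{Theory Comput. Syst.} 63(4), 2019.

\bibitem[PZ19b]{PZ19b} T.~Place and M.~Zeitoun. Separation and covering for group based concatenation hierarchies. In \emph{LICS}, 2019.

\bibitem[PZ21]{PZ21} T.~Place and M.~Zeitoun. Separation for dot-depth two. \emph{Log. Methods Comput. Sci.} 17(3), 2021.

\bibitem[PZ23]{PZ23} T.~Place and M.~Zeitoun. All about unambiguous polynomial closure. \emph{TheoretiCS} 2, 2023.

\bibitem[PZ26]{PZ26} T.~Place and M.~Zeitoun. A generic characterization of Boolean polynomial closure and application to the dot-depth hierarchy. arXiv:2612.08408.

\bibitem[Sim90]{Sim} I.~Simon. Factorization forests of finite height. \emph{Theor. Comput. Sci.} 72(1):65--94, 1990.

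\bibitem[Str94]{Str} H.~Straubing. \emph{Finite Automata, Formal Logic, and Circuit Complexity}. Birkh\"auser, 1994.

\bibitem[TW98]{TW} D.~Th\'erien and T.~Wilke. Over words, two variables are as powerful as one quantifier alternation. In \emph{STOC}, 1998.

\bibitem[Zet18]{Zet} G.~Zetzsche. Separability by piecewise testable languages and downward closures beyond subwords. In \emph{LICS}, 2018.

\end{thebibliography}

\end{document}
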